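# A short proof of the lax action of Thompson's group on Khovanov complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krushkal, Liles and Luo constructed a lax action of the oriented Thompson group $\vec F$ on a category of Khovanov complexes. We derive their theorem from one observation: two different type II moves on a strand diagram never share a vertex. The proof does not use functoriality of Khovanov homology. It gives the axioms at chain level over $\mathbb Z$, with no sign ambiguity, and it extends the action to all of Thompson's group $F$. We also give a direct proof of their asymptotic faithfulness theorem.

## 1. The theorem

Fix $k,n\ge0$ and put $N=2^k$. Let $H=H^N$ be Khovanov's arc ring, and let $\mathcal F(T)$ be his complex of bimodules for a tangle diagram $T$ [Kh1]. Let $\mathcal K=\overline{\mathcal K}{}^N_n$ be the homotopy category of possibly unbounded complexes of $(H^N,H^n)$-bimodules whose terms are countable direct sums of bimodules of flat tangles. Maps need not preserve the quantum grading (but see Remark 4).

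A *lax action* of a group on $\mathcal K$ consists of endofunctors $P_g$ and natural transformations $\lambda\colon \mathrm{Id}\to P_1$ and $t_{h,g}\colon P_hP_g\to P_{hg}$ such that

$$
t_{1,g}\circ\lambda P_g=\mathrm{id}=t_{g,1}\circ P_g\lambda,
\qquad
t_{hg,f}\circ t_{h,g}P_f=t_{h,gf}\circ P_ht_{g,f}. \tag{1}
$$

Extending a construction of Jones [J], Krushkal, Liles and Luo [KLL] define the following data; the terminology is recalled in §2. They represent $g\in\vec F$ by a reduced $(N,N)$ strand diagram $\Theta_k(g)=V^*U$, where $U$ and $V$ are forests, and put

$$
P_g=\Big(\bigoplus_L \mathcal F\big(\vec T(V^*L^*LU)\big)\Big)\otimes_H-. \tag{2}
$$

Here $L$ runs over the forests rooted at the leaves of $U$, and $\vec T$ is the oriented tangle of a diagram. The map $\lambda$ comes from the summand $H$ with $g=1$ and $L$ trivial. The map $t_{h,g}$ stacks two diagrams and performs type II moves until none remain. Each move acts by a saddle followed by a Reidemeister II map.

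**Theorem 1.**

1. ([KLL, Theorem 5.20].) *These data define a lax action of $\vec F$ on $\mathcal K$.*
2. *This action is the restriction of a lax action of $F$, given by $P_g=C_g\otimes_H-$ for an $F$-graded dg ring $C=\bigoplus_{g\in F}C_g$. The identities (1) hold as equalities of chain maps over $\mathbb Z$.*

**Previous work.** The only earlier proof of part 1 that I know is the one in [KLL]; the result also appears in the thesis [Li]. Its main step is to show that the order of the type II moves does not matter. To do this, it takes uniqueness of the final diagram from a separate argument, encodes all the moves by weighted "admissible paths" labelled by words in a free group, and analyses how two such paths can meet. It then applies Khovanov's functoriality theorem for tangle cobordisms [Kh2]. That theorem defines maps, and proves equalities between them, only up to sign.

**What is new.** We compare only first moves, which are always disjoint. One short induction (Lemma 2) then replaces the path analysis, the separate uniqueness argument, the 2-categories of movies and the functoriality theorem. Fixing one local chain map fixes all the signs. Orientations play no part in the construction, which is why part 2 comes at no cost. Section 2 recalls definitions, §3 constructs the action, and §4 checks that it has exactly the data above. No result of [KLL] is used.

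The induction is that of the diamond lemma [N, Be], applied to chain maps. Belk and Matucci [BM] apply the diamond lemma to the strand diagrams themselves. A ring of the kind in part 2 is suggested, but not constructed, in [KLL, Remark 5.7].

## 2. Diagrams, tangles and complexes

**Strand diagrams** [BM]. A $(p,q)$ strand diagram is a finite graph in a square, up to isotopy, with edges running downward, $p$ endpoints on top and $q$ on the bottom. Each interior vertex is a *split* (one edge above, two below) or a *merge* (two above, one below). Call the single edge the *stem* of the vertex and the other two its *legs*.

Write $\Lambda\Gamma$ for $\Lambda$ stacked below $\Gamma$, and $\Gamma^*$ for the reflection of $\Gamma$ in a horizontal line. A *forest* is a diagram with only splits. The complete binary tree with $2^b$ leaves is denoted $S_b$.

There are two moves, and a diagram admitting neither is *reduced*.

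* Type I replaces a split and a merge that share both legs by one strand.
* Type II replaces a merge and a split that share their stem by two parallel strands.

We call such a shared stem a *neck*. Thus a neck is an edge running from a merge down to a split. Write $\Gamma/e$ for the result of the type II move at a neck $e$.

Regard each strand as a unit interval. A split stretches it by $2$ and cuts it in half, and a merge does the inverse. An $(N,N)$ diagram therefore defines a homeomorphism of $[0,N]$. Rescaling to $[0,1]$ gives its *value* $|\Gamma|\in F$. We have $|\Lambda\Gamma|=|\Lambda|\circ|\Gamma|$. Both moves cancel a map against its inverse, so they preserve the value.

For $g\in F$, the diagram $\Theta_k(g)$ is obtained by reducing $S_k\,\delta(g)\,S_k^*$, where $\delta(g)$ is the reduced tree pair of $g$. Its value is $g$.

**Tangles** [J, KLL]. Draw an extra strand in the gap to the left of each strand of $\Gamma$. At a split a new gap opens between the legs, and its extra strand starts at the vertex. At a merge a gap closes, and its extra strand ends at the vertex. Every vertex is now four-valent. Make it a crossing in which the two legs form the over-strand. The result is the tangle diagram $T(\Gamma)$, and $T(\Lambda\Gamma)=T(\Lambda)T(\Gamma)$.

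In a small disc around a neck $e$, the diagram $T(\Gamma)$ is always the same picture $E$: a cup above a cap, with a vertical strand passing under both. Replacing $E$ by three vertical strands gives $T(\Gamma/e)$.

**Complexes.** An orientation enters the definition of Khovanov's complex only through the grading shifts attached to positive and negative crossings. Let $X(\Gamma)$ be the complex of $T(\Gamma)$ with splits counted as positive and merges as negative. As in [KLL], the bottom of the diagram gives the left module structure.

This complex is the tensor product of the shifted two-term complexes of the crossings, with smoothings and saddles glued in the plane [BN, §5]. Capping off by crossingless matchings and applying Khovanov's two-dimensional TQFT turns it into a complex of bimodules [Kh1, §§2.7, 3.4]. We identify different orderings of the tensor factors by the Koszul isomorphisms. Then $X(\Gamma)$ depends only on how the crossings and endpoints are joined. An isotopy from $\Gamma$ to itself preserves every edge, as one sees by working down from the top. So isotopic diagrams have canonically identified complexes.

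We use two standard properties of this construction.

**(G) Gluing** [Kh1, §§2.7, 3.4]. For $(N,N)$ diagrams there are isomorphisms of complexes of bimodules
$$X(\Lambda)\otimes_HX(\Gamma)\to X(\Lambda\Gamma),\qquad x\otimes y\mapsto xy,$$
and $(xy)z=x(yz)$. The complex of the trivial diagram is $H$, and gluing with it is the module action. Likewise $\mathcal F(a)\otimes_H\mathcal F(b)\cong\mathcal F(ab)$ for flat tangles.

**(L) Locality** [BN, §5]. Let $\alpha$ be a chain map of homological degree $0$ between the complexes of two diagrams in a disc, whose entries are linear combinations of cobordisms. Tensoring with the identity extends $\alpha$ to a bimodule chain map for any larger diagram. Such extensions commute with gluing, and extensions from disjoint discs commute with each other.

The last statement is the identity $(\alpha\otimes1)(1\otimes\beta)=\alpha\otimes\beta=(1\otimes\beta)(\alpha\otimes1)$. It has no Koszul sign because the maps have degree $0$.

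Finally, a saddle between the cup and the cap of $E$, on one side of the vertical strand, followed by a Reidemeister II move, turns $E$ into three vertical strands. This is the movie of [KLL, §5.3]. Fix its chain map $\varepsilon$ once and for all, using the Reidemeister II map of [BN, §4.3]. It has homological degree $0$, since we count one crossing of $E$ as positive and one as negative. By (L), each neck $e$ of $\Gamma$ gives a chain map
$$\varepsilon_e\colon X(\Gamma)\to X(\Gamma/e).$$
The next section uses no other property of $\varepsilon$.

## 3. The action

Let $A=\bigoplus_\Gamma X(\Gamma)$, summed over all $(N,N)$ strand diagrams. By (G), $A$ is a dg ring with unit $1\in H$. Let $C\subset A$ be the sum over the diagrams without necks.

**Lemma 2.** *There is a chain map of $H$-bimodules $r\colon A\to C$ that is the identity on $C$ and satisfies $r\varepsilon_e=r$ on $X(\Gamma)$ for every neck $e$ of every $\Gamma$.*

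*Proof.* We define $r$ on $X(\Gamma)$ and prove the identity by induction on the number of vertices. If $\Gamma$ has no neck, put $r=\mathrm{id}$. Otherwise choose a neck $e$ and put $r=r\varepsilon_e$, which makes sense because $\Gamma/e$ has fewer vertices.

Let $e'$ be another neck. A vertex has only one stem, so $e$ and $e'$ are disjoint and lie in disjoint discs. Each therefore remains a neck after the move at the other, the two orders give the same diagram, and $\varepsilon_e\varepsilon_{e'}=\varepsilon_{e'}\varepsilon_e$ by (L). The induction hypothesis for $\Gamma/e'$ and $\Gamma/e$ gives
$$r\varepsilon_{e'}=r\varepsilon_e\varepsilon_{e'}=r\varepsilon_{e'}\varepsilon_e=r\varepsilon_e=r.\qquad\square$$

Thus $r$ is the composite of the maps $\varepsilon_e$ along any sequence of type II moves that ends in a diagram without necks. A move in $\Lambda$ or in $\Gamma$ is also a move in $\Lambda\Gamma$, so (L) and Lemma 2 give
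$$r\big(r(x)\,y\big)=r(xy)=r\big(x\,r(y)\big)\qquad(x,y\in A).$$
Define a product on $C$ by $x\cdot y=r(xy)$. It is a bimodule chain map $C\otimes_HC\to C$, and

$$
1\cdot x=x=x\cdot1,\qquad (x\cdot y)\cdot z=r(xyz)=x\cdot(y\cdot z). \tag{3}
$$

For $g\in F$, let $C_g\subset C$ be the sum of the $X(\Gamma)$ with $|\Gamma|=g$. Values multiply under stacking and are preserved by moves. Hence $H\subset C_1$ and $C_h\cdot C_g\subset C_{hg}$, so $C$ is an $F$-graded dg ring. Put

$$
P_gM=C_g\otimes_HM,\qquad \lambda(m)=1\otimes m,\qquad t_{h,g}(x\otimes y\otimes m)=(x\cdot y)\otimes m.
$$

There are countably many strand diagrams, and tensoring preserves direct sums and homotopies. So (G) shows that $P_g$ is an endofunctor of $\mathcal K$. The maps $\lambda$ and $t_{h,g}$ are natural in $M$, and the axioms (1) are the identities (3) tensored with $M$. This is a lax action of $F$.

## 4. The restriction to $\vec F$

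It remains to recognise the data of [KLL]. The summands are identified by the usual description of forest pairs (compare [CFP, §2]).

**Lemma 3.** *For $g\in F$, the only reduced $(N,N)$ diagram of value $g$ is $\Theta_k(g)$, and it has the form $V^*U$ for forests $U,V$. The $(N,N)$ diagrams of value $g$ without necks are the $V^*L^*LU$, one for each forest $L$ rooted at the leaves of $U$.*

*Proof.* A downward path that meets a merge and later a split contains a neck. So a diagram has no neck exactly when all its splits can be slid above all its merges, that is, when it is a pair of forests joined along their leaves.

Call a standard dyadic interval $I=[j/2^l,(j+1)/2^l]$ *good* if $g$ maps it affinely onto a standard dyadic interval and both have length at most $1/N$. Forest pairs of value $g$ correspond bijectively to partitions of $[0,1]$ into good intervals. One exists, since $\Theta_k(g)$ has no neck.

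Standard dyadic intervals are nested or have disjoint interiors, and halves of good intervals are good. Hence the maximal good intervals form a partition, and the good partitions are exactly its refinements by repeated halving. If $V^*U$ corresponds to this coarsest partition, its refinements correspond to the $V^*L^*LU$. Such a diagram admits a type I move unless $L$ is trivial. So every reduced diagram of value $g$, including $\Theta_k(g)$, equals $V^*U$. $\square$

For $g\in\vec F$, the tangles in [KLL] are oriented as follows. Each gap has a sign, and at each vertex the gap between the legs has the opposite sign to the gap on the left. In a $+$ gap the extra strand points down and the strand on its right points up. In a $-$ gap both are reversed. Signs at the roots of a forest extend uniquely over it, so each $L$ occurs in (2) exactly once.

With this rule, the over-strand at a split runs rightward and the under-strand upward, or both are reversed. The crossing is positive in either case. At a merge they run leftward and upward, or both are reversed, and the crossing is negative. (For tree pairs this is [AB, Lemma 1].) Therefore $\mathcal F(\vec T(\Gamma))=X(\Gamma)$, and by Lemma 3 our $P_g$ is the functor (2).

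The maps $\lambda$ agree by definition. The two oriented type II movies of [KLL] differ only by reversing all arrows, so $\varepsilon$ represents both. Their $t_{h,g}$ is thus gluing followed by the maps $\varepsilon_e$ along a sequence of moves that removes all necks. By Lemma 2 this is our $t_{h,g}$. Theorem 1 is proved. $\blacksquare$

**Remark 4.** In the conventions of [Kh1], $\varepsilon$ raises the quantum degree by one. It also removes one split. So if the quantum grading of each $X(\Gamma)$ is raised by the number of splits of $\Gamma$, then $\lambda$ and all the $t_{h,g}$ preserve degree. This gives a lax action on the graded category as well.

## 5. Asymptotic faithfulness

The other theorem of [KLL] (Theorem 1.1 there) says that distinct $g,h\in F$ have non-isotopic tangles $T(\Theta_k(g))$ and $T(\Theta_k(h))$ for all large $k$. Isotopies fix the endpoints, so this follows from the next statement, which reads the graph of $g$ off the tangle. The *height* of $g$ is the largest depth of a leaf in its reduced tree pair.

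**Theorem 5.** *Let $g\in F$ have height at most $k$. Label the top endpoints of $T(\Theta_k(g))$, and also the bottom ones, by $0,\frac1{2N},\dots,\frac{2N-1}{2N}$. Then the graph of $g$ is the polygonal line through $(1,1)$ and the points $(x,y)$ for which a strand joins the top endpoint $x$ to the bottom endpoint $y$.*

*Proof.* By the height bound, $g$ maps the intervals $I_i$ of a partition affinely onto intervals $J_i$, of respective lengths $2^{a_i}/N$ and $2^{b_i}/N$ with $a_i,b_i\ge0$. After cutting $I_i$ and $J_i$ into $2^{\min(a_i,b_i)}$ equal parts, we may assume that $a_i=0$ or $b_i=0$ for each $i$.

Place the diagrams $S_{b_i}S_{a_i}^*$ side by side. The result has value $g$. It is reduced, because no component contains both a split and a merge. By Lemma 3 it is $\Theta_k(g)$.

The tangle $T(S_b)$ has two top endpoints and $2^{b+1}$ bottom endpoints. The first top endpoint is joined to the first bottom endpoint. The second is joined to bottom endpoint number $2^b+1$: this is clear for $b=0$, and for $b>0$ the strand passes under the root crossing and runs down the middle gap. The reflected statement holds for $S_a^*$.

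So the top-to-bottom strands join precisely the left endpoint and the midpoint of each $I_i$ to the corresponding points of $J_i$. Since $g$ is affine on each $I_i$, the claim follows. $\square$

**Remark 6.** The quantitative version [KLL, Theorem 3.7] is printed with the hypothesis $2^k\ge\text{height}$. Its proof uses $k\ge\text{height}$, as we do, and the printed hypothesis does not suffice. Indeed, for the standard generator $x_0$, two Reidemeister II moves make $T(\Theta_0(x_0))$ trivial. So the copy of $x_0$ supported on $[0,\frac14]$ has height $4$ and, for $k=2$, a tangle isotopic to that of the identity.
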